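\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Joint distance statistics in random media\\[4pt]
\large A sharp threshold between high dimension and high neighborhood order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scatter $N$ points at random in a homogeneous medium and measure the distance from each one to its $k$th nearest neighbor. A single such distance has the same law as in the random link model, where all pair distances are independent. We determine when this agreement extends to the fluctuations of the empirical distribution of all $N$ distances. We compute their covariance exactly and, for $k\to\infty$ with $k=o(N)$, give a necessary and sufficient condition that is valid in every homogeneous medium. In a large periodic box of high dimension $d$, the random link limit holds if and only if $k\ll k_*(d)\sim\sqrt{3\pi d/32}\,(27/16)^{d/2}$. We find the limit process below, at and above this threshold. For $d\ge\ln^2(N/k)$ the condition becomes $k^2\ln^2(N/k)\ll Nd$. For fixed $k$ the random link limit holds however $N$ and $d$ diverge. As an application, we correct the calibration of Thompson's test when all points of a pattern are used.
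\end{abstract}

\section{Introduction}

Let $N$ points be placed independently and uniformly in a $d$-dimensional hypercube with periodic boundary conditions. This random point problem is a Poisson medium conditioned on its number of points. Its mean field counterpart is the random link model \cite{Cerf}, in which the pair distances keep their individual law but are drawn independently.

Granzotti and Martinez \cite{GM} studied the distance from one point of a Poisson medium to its $k$th nearest neighbor. After rescaling, it is log-gamma for $d\gg1$ and Gaussian for $k\gg1$. They connect the first limit with the random link model, and they extend Thompson's chi-square test \cite{Thompson} to any dimension. However, the law of one distance is the same in the two models for all $d$ and $k$, so it cannot show where their equivalence ends. Nor does it calibrate a test that uses all the points of a pattern, since the $N$ distances are dependent. Both questions concern the empirical process of these distances.

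In fixed dimension, Bickel and Breiman \cite{BB} proved a functional central limit theorem for $k=1$. Schilling \cite{Schilling} then let $d\to\infty$ in their limit process. Penrose \cite{Penrose} treated fixed $d$ and growing $k$, with $k\ll N^{2/3}$ for uniform points. Sums of functions of the distances were studied for fixed $d$ and $k$ in \cite{BPY,EHY}, and the sum of logarithms for fixed $d$ and growing $k$ in \cite{BSY}. Ebner, Henze and Yukich \cite{EHY} ask for limit theorems with a growing number of neighbors. In growing dimension, a bounded part of the neighborhood of a point converges to the local limit of the random link model \cite{HMP}. There are also limit theorems for edge counts \cite{GT} and for sparse geometric graphs \cite{BHRW}.

To our knowledge, the empirical process has not been treated when $d$ and $k$ grow together. The two limits compete. High dimension makes the overlap of two neighborhoods small, while high order increases the number of overlapping pairs.

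We show that one number $\Delta$, defined in Eq.~\eqref{Delta}, decides this competition. For $k\to\infty$, in any homogeneous medium, the random link limit holds if and only if $\Delta\to0$ (Theorem~\ref{criterion}). In a large Euclidean box, $\Delta\sim k/k_*(d)$ with
\begin{equation}
k_*(d)\sim\sqrt{\frac{3\pi d}{32}}\left(\frac{27}{16}\right)^{d/2},
\label{kstar}
\end{equation}
and we identify the limit for every value of $k/k_*$ (Theorem~\ref{phase}). We also extend Schilling's iterated limit to every fixed $k$ and arbitrary relative growth of $N$ and $d$ (Theorem~\ref{fixedk}). In fixed dimension we cover all $k\to\infty$ with $k=o(N)$. Our theorems concern uniformly distributed points and convergence in $L^2$. Non-uniform densities and the supremum norm are not treated.

Section~2 gives the exact covariance and two general estimates. Section~3 treats high dimension, high order and then both together. Section~4 applies the results to tests of randomness, and Section~5 concludes.

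\section{Joint statistics of the random point problem}

By a \emph{homogeneous medium} we mean a probability space $(M,\mu)$ with a symmetric measurable distance $l$ such that $V(t)=\mu\{y:l(x,y)\le t\}$ is continuous, vanishes at $0$ and does not depend on $x$. Spheres are examples. Our main example is the \emph{periodic box} $\mathbb R^d/\mathbb Z^d$ with the Euclidean distance. Put $v(x,y)=V(l(x,y))$, so that each ball $\{y:v(x,y)\le p\}$ has measure $p$.

Let $X_1,\dots,X_N$ be independent with law $\mu$. Let $U_i$ be the $k$th smallest of the numbers $v(X_i,X_j)$, $j\ne i$. This is the $k$th neighbor distance measured as a volume, and it has the $\mathrm{Beta}(k,N-k)$ distribution function $F$. We study
\begin{equation}
\alpha(u)=\frac1{\sqrt N}\sum_{i=1}^N\bigl(\one\{F(U_i)\le u\}-u\bigr),\qquad 0<u<1 .
\end{equation}
In the random link model, the $v(X_i,X_j)$ with $i<j$ are replaced by independent uniform variables.

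All limits are taken as $N\to\infty$ with $p_0=k/N\to0$, and the medium may depend on $N$. The letters $c,C$ denote positive absolute constants whose values may change from line to line.

Write $\av f=\iint f(x,y)\,d\mu(x)\,d\mu(y)$ and
\[
e_p(x,y)=\frac{\one\{v(x,y)\le p\}-p}{\sqrt{p(1-p)}},\qquad
r_{pq}(x,y)=\int e_p(x,w)e_q(y,w)\,d\mu(w).
\]
Thus $r_{pq}$ is the correlation coefficient of the indicators of two balls. We have $|r_{pq}|\le1$, $\av{r_{pq}}=0$ and
\[
r_{pq}(x,x)=\kappa_{pq}:=\frac{p\wedge q-pq}{\sqrt{p(1-p)q(1-q)}} .
\]
The geometry will enter through
\begin{equation}
\Delta(p)=N\av{r_{pp}^2},\qquad \Delta=\Delta(p_0),\qquad \sigma^2=1+\Delta .
\label{Delta}
\end{equation}
The average $\av{r_{pp}^2}$ is a signed four-cycle density. Signed cycle counts are used in \cite{BDER,LR} to detect geometry in random graphs.

\subsection{Exact covariance}

We use the orthogonal decomposition of Hoeffding \cite{Hoeffding}, in the spirit of Janson's work on random graphs \cite{Janson}. Given $X_i$, the event $U_i\le p$ says that at least $k$ of $N-1$ independent Bernoulli$(p)$ variables equal one. Expanding in the product basis gives
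\begin{equation}
\one\{U_i\le p\}-F(p)=\sum_{m=1}^{N-1}b_m(p)\binom{N-1}{m}^{-1/2}\sum_{|J|=m,\ i\notin J}\ \prod_{j\in J}e_p(X_i,X_j).
\label{walsh}
\end{equation}
Averaging this identity over Bernoulli$(q)$ variables gives the Taylor series of $F(q)$ at $p$. Hence
\begin{equation}
b_m(p)=\binom{N-1}{m}^{-1/2}\,\frac{[p(1-p)]^{m/2}F^{(m)}(p)}{m!}.
\label{bm}
\end{equation}
Parseval's identity gives
\begin{equation}
\sum_m b_m(p)b_m(q)\kappa_{pq}^m=F(p\wedge q)-F(p)F(q),\qquad
\sum_m m\,b_m(p)^2=p(1-p)F'(p).
\label{parseval}
\end{equation}
For the second formula, note that both sides equal $p(1-p)$ times the expected number of pivotal Bernoulli variables.

Set $H_{m,p}(x;y_1,\dots,y_m)=\prod_je_p(x,y_j)$ and $a_{m,p}=\int H_{m,p}\,d\mu(x)$. Summing Eq.~\eqref{walsh} over $i$, we obtain
\begin{equation}
\alpha(F(p))=\sum_m b_m(p)T_m(p),\qquad T_m(p)=S_m(p)+A_m(p),
\label{decomp}
\end{equation}
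where
\begin{align*}
S_m(p)&=\Bigl[N\tbinom{N-1}{m}\Bigr]^{-1/2}\sum_i\sum_{|J|=m,\ i\notin J}\bigl[H_{m,p}(X_i;X_J)-a_{m,p}(X_J)\bigr],\\
A_m(p)&=\sqrt{N-m}\,\tbinom Nm^{-1/2}\sum_{|J|=m}a_{m,p}(X_J).
\end{align*}
Both kernels are \emph{degenerate}, that is, they integrate to zero in each variable. In particular $A_1=0$. Two terms are therefore orthogonal unless they involve the same set of points. With $r=r_{pq}$, the only covariances that can be nonzero are
\begin{align}
\E S_m(p)S_m(q)&=\kappa_{pq}^m-\av{r^m}+m\av{e_pe_qr^{m-1}},\label{SS}\\
\E A_m(p)A_m(q)&=(N-m)\av{r^m},\label{AA}\\
\E S_m(p)A_{m+1}(q)&=\sqrt{(m+1)(N-m-1)}\,\av{e_qr^m}.\label{SA}
\end{align}
The first two terms in Eq.~\eqref{SS} come from pairs with the same center $i$. The last comes from the $m$ ways of exchanging the center with a point of $J$. In that case the terms containing $a_m$ integrate to zero.

Combining these formulas gives the covariance for every medium and all $1\le k<N$. With $u=F(p)$ and $u'=F(q)$,
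\begin{align}
\E\alpha(u)\alpha(u')={}&u\wedge u'-uu'+\frac{p\wedge q-pq}{N-1}F'(p)F'(q)\nonumber\\
&+\sum_{m=2}^{N-1}b_m(p)b_m(q)\bigl[m\av{e_pe_qr^{m-1}}+(N-m-1)\av{r^m}\bigr]\nonumber\\
&+\sum_{m=1}^{N-2}\sqrt{(m+1)(N-m-1)}\,\bigl[b_m(p)b_{m+1}(q)\av{e_qr^m}+b_{m+1}(p)b_m(q)\av{e_pr^m}\bigr].
\label{cov}
\end{align}
The first line is the covariance in the random link model. Its last term is due to the link shared by two points. The other two lines contain the geometry.

\subsection{Uniform bounds}

Let $\cE_p$ be the integral operator with kernel $e_p$, and let $\|\cdot\|_4$ be the Schatten $4$-norm. Then $r_{pq}$ is the kernel of $\cE_p\cE_q$, and $\Delta(p)=N\|\cE_p\|_4^4$. We measure $p$ on the scale $z=(Np-k)/\sqrt k$.

\begin{lemma}\label{bounds}
Let $p_0\le1/4$. For all $p\in(0,1)$ we have $\Delta(p)\le4Np$ and
\begin{equation}
\E\,\alpha(F(p))^2\le C\sigma^2e^{-c|z|}.
\label{dom}
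\end{equation}
For $n\ge2$,
\begin{equation}
\E\Bigl(\sum_{m>n}b_m(p)T_m(p)\Bigr)^2\le2(1+\Delta(p))\sum_{m>n}b_m(p)^2+\frac{2\Delta(p)F'(p)}N .
\label{tail}
\end{equation}
If $k\to\infty$ and $z$ is bounded, then
\begin{equation}
N^{1/4}\|\cE_p-\cE_{p_0}\|_4=O(k^{-1/8}\sigma^{1/2}).
\label{schatten}
\end{equation}
\end{lemma}

\begin{proof}
For $q<p$, the kernel $\one\{q<v\le p\}-(p-q)$ has operator norm at most $p-q$, by Schur's test. Its squared Hilbert--Schmidt norm is also at most $p-q$. Hence
\[
\bigl\|\sqrt{p(1-p)}\,\cE_p-\sqrt{q(1-q)}\,\cE_q\bigr\|_4^4\le|p-q|^3 .
\]
Letting $q\to0$, and using $\Delta(p)\le N$ for $p>1/2$, we get $\Delta(p)\le4Np$. Taking $q=p_0$ gives Eq.~\eqref{schatten}. It also gives $\Delta(p)\le C(\sigma^2+|z|^3)$ for $p_0/2\le p\le2p_0$. Outside this interval $|z|\ge\sqrt k/2$, so $Np\le12|z|^3$ and the same bound holds.

We have $e_p^2\le1/[p(1-p)]$ and $\av{r_{pp}^m}=\|a_{m,p}\|^2\ge0$. Equations~\eqref{SS} and \eqref{AA} therefore give
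\begin{equation}
\E A_m(p)^2\le\Delta(p),\qquad \E S_m(p)^2\le1+m,\qquad
\E S_m(p)^2\le1+\frac{m\Delta(p)}{Np(1-p)}\quad(m\ge3).
\label{modes}
\end{equation}
The $S_m$ are mutually orthogonal, and so are the $A_m$. With Eq.~\eqref{parseval}, this proves Eq.~\eqref{tail}, and also
\[
\E\,\alpha(F(p))^2\le2(3+\Delta(p))F(p)(1-F(p))+2\Delta(p)F'(p)/N .
\]
The variable $(NU_i-k)/\sqrt k$ has mean zero, variance $(N-k)/(N+1)\in[1/2,1]$ and the log-concave density $\sqrt kF'(p)/N$. Every such density is at most $Ce^{-c|z|}$. Thus $F(1-F)$ and $F'/N$ are at most $Ce^{-c|z|}$, and Eq.~\eqref{dom} follows.
\end{proof}

\subsection{Asymptotic normality}

When the argument of $S_m$, $A_m$ or $T_m$ is omitted, it is $p_0$.

\begin{lemma}\label{clt}
Take finitely many variables $S_m(p)$, with $m$ fixed and $p/p_0$ bounded away from $0$ and $\infty$. If their covariance matrix converges, they converge jointly to the centered Gaussian vector with the limiting covariance. If $p_0(k/\sigma^2)^3\to0$, finitely many variables $A_m/\sigma$ may be added to the family.
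\end{lemma}

\begin{proof}
We first pass to a Poisson process, following Dynkin and Mandelbaum \cite{DM}. For a degenerate kernel $h$ of $j$ variables, let $\Sigma_n(h)$ be its sum over ordered $j$-tuples of distinct indices up to $n$. If $N'$ is an independent Poisson variable of mean $N$, then $\Sigma_{N'}(h)$ is the multiple Wiener--It\^o integral $I_j(h)$ for the intensity $N\mu$. By orthogonality,
\[
\E\bigl(\Sigma_{N'}(h)-\Sigma_N(h)\bigr)^2\le j!\,\|h\|^2\,\E|(N')_j-(N)_j|=o(N^j)\|h\|^2,
\]
where $(n)_j$ is the falling factorial. So our variables can be replaced by multiple integrals, with an error $o(1)$ in mean square.

Next we make the kernels nonnegative. Let $\tilde H=p^{-m/2}\prod_j\one\{v(x,y_j)\le p\}$ and $\tilde a=\int\tilde H\,d\mu(x)$, and write $r=r_{pp}$. Since $\av r=0$ and $\av{r^2}\le4p$,
\[
\|H-\tilde H\|^2=2-2(1-p)^{m/2}=O(p),\qquad\|a\|^2=\av{r^m}=O(p),
\]
and, for $m\ge2$,
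\[
\|a-\tilde a\|^2=\bigl[1-2(1-p)^{m/2}\bigr]\av{r^m}+\av{(p+(1-p)r)^m}=O(p^2).
\]
Replacing $H-a$ by $\tilde H$ in $S_m(p)$ thus costs $O(p_0)$ in mean square. Replacing $a$ by $\tilde a$ in $A_m/\sigma$ costs $O(p_0k/\sigma^2)$. This tends to zero under the extra hypothesis, because $k/\sigma^2\ge1/5$. Up to bounded factors, the variables have become
\[
\frac{I_{m+1}\bigl(\prod_j\one\{v(x,y_j)\le p\}\bigr)}{N^{1/2}k^{m/2}}
\qquad\text{and}\qquad
\frac{I_m\bigl(N\int\prod_j\one\{v(x,y_j)\le p_0\}\,d\mu(x)\bigr)}{\sigma N^{1/2}k^{m/2}} .
\]

We now use the diagram formula \cite{LPST}. A joint cumulant of multiple integrals is a sum over partitions of all their arguments. Only partitions with three properties occur: every block has at least two elements, no block contains two arguments of one kernel, and the blocks connect all the kernels. Each partition contributes the integral, against $N\mu$, of the product of the kernels with the arguments in each block identified.

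Consider a cumulant of order $n\ge3$, with indices $m_1,\dots,m_n$ and $w$ factors of type $A$. Each term is an integral of edge indicators over the vertices of a connected graph. The vertices are the blocks and the $w$ integrated centers, so their number $\nu$ is at most $(\sum m_i+n+w)/2$. Keeping only a spanning tree bounds the integral by $O(Nk^{\nu-1})$. The cumulant is therefore
\[
O\bigl(p_0^{\,n/2-1}(k/\sigma^2)^{w/2}\bigr).
\]
This tends to zero, since $n/2-1\ge n/6$ and $w\le n$. The method of moments completes the proof.
\end{proof}

\section{Limiting cases}

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and let $\xi,\xi_1,\xi_2,\dots$ be independent standard normal variables. For processes, $\Rightarrow$ means convergence in distribution in $L^2(0,1)$.

For fixed $k$, let $f_k(t)=t^{k-1}e^{-t}/(k-1)!$, and let $t,t'$ be the quantiles of this density at $u,u'$. We denote by $G_k$ the centered Gaussian process with covariance
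\begin{equation}
C_k(u,u')=u\wedge u'-uu'+(t\wedge t')f_k(t)f_k(t').
\label{Ck}
\end{equation}
For $k\to\infty$ we use the variable $s=\Phi^{-1}(u)$ and the functions $\beta_m(s)=\Phi^{(m)}(s)/\sqrt{m!}$. Up to sign, these are the Hermite coefficients of $\one\{\xi\le s\}$, so $\sum_{m\ge1}\beta_m(s)\beta_m(s')=u\wedge u'-uu'$. We put
\begin{equation}
G_\infty=\sqrt2\,\xi_1\beta_1+\sum_{m\ge2}\xi_m\beta_m,\qquad
C_\infty(u,u')=u\wedge u'-uu'+\varphi(s)\varphi(s').
\label{Ginf}
\end{equation}
At the end of Section~\ref{highk} we check that $G_k$ and $G_\infty$ are the limits of $\alpha$ in the random link model.

\subsection{High dimensionality}

We first estimate $\Delta(p)$ in the periodic box. The balls are allowed to wrap around the box, as they do unless $1/p$ is superexponential in $d$.

\begin{proposition}\label{box}
Let $R$ be the radius of a ball of measure $p$ in the periodic box, and let $L=\ln(1/p)$. There is $c_0>0$ such that, for large $d$ and small $p$:
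\begin{enumerate}
\item[(a)] if $L\le c_0d$, then $\ cNp^2L^2/d\le\Delta(p)\le CNp^2(L^2/d)\,e^{CL^2/d}$;
\item[(b)] if $L\ge c_0d$, then $\Delta(p)\le Np\,e^{-cd}$.
\end{enumerate}
In both cases,
\begin{equation}
\Delta(p)\le CNp\,(p^{1/3}+e^{-cd}).
\label{general}
\end{equation}
\end{proposition}

\begin{proof}
Represent each coordinate in $[-1/2,1/2]$. Let $\hat B$ denote the Fourier coefficients of the indicator of $B=\{|x|\le R\}$. Then
\begin{equation}
\Delta(p)=\frac{N(P_4-p^4)}{p^2(1-p)^2},\qquad
P_4=\sum_{\mathbf n\in\mathbb Z^d}|\hat B(\mathbf n)|^4=\mathbb P(x_1,\dots,x_4\in B),
\label{fourier}
\end{equation}
where the $x_i$ are uniform on the torus subject to $x_1+\dots+x_4=0$. Let $w_\zeta(n)$ be the Fourier coefficients of $e^{-\zeta x^2}$ on $[-1/2,1/2]$, and put
\[
Z(\zeta)=w_\zeta(0),\qquad K(\zeta)=\sum_{n\in\mathbb Z}|w_\zeta(n)|^4 .
\]

\emph{Tilting.} The central limit theorem gives $R^2<d/12$. Choose $\lambda>0$ so that $x^2$ has mean $R^2/d$ under the density $\psi_\lambda=e^{-\lambda x^2}/Z(\lambda)$. With $Q=e^{\lambda R^2}Z(\lambda)^d$,
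\[
p=Q\,\E_\lambda\bigl[e^{-\lambda(R^2-|x|^2)};\,|x|\le R\bigr],\qquad
-\ln Q=d\int_0^\lambda t\,\mathrm{Var}_t(x^2)\,dt .
\]
Under $\psi_\lambda$, the variable $(1+\lambda)x^2$ has variance bounded below and third moment bounded above. The Berry--Esseen theorem then gives $Qe^{-C\sqrt d}\le p\le Q$ for all $\lambda$. For $\lambda$ below a small constant it gives $p\asymp Q/(1+\lambda\sqrt d)$, because this Gaussian term dominates the error $O(Q/\sqrt d)$. Take $c_0$ small. In case (a) we then have $\lambda\le1$, $d\lambda^2\asymp L$ and $Q\asymp p\sqrt L$. In case (b), $\lambda$ is bounded away from zero.

\emph{Lower bound in (a).} We have $\int_B(d/12-|x|^2)\,dx\ge(d/12-R^2)p\ge cd\lambda p$. The nonconstant Fourier coefficients of $x^2$ are $(-1)^n/(2\pi^2n^2)$. Parseval's identity and H\"older's inequality therefore give
\[
\sum_{n\ne0}|\hat B(n,0,\dots,0)|^4\ge c\lambda^4p^4 .
\]
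Summing over the $d$ axes gives $P_4-p^4\ge cp^4L^2/d$.

\emph{Upper bound in (a).} Write $\zeta=\lambda+i\tau$. We claim that
\[
K(\zeta)\le K(\lambda)(1+\tau^2)^{-c}\qquad(0\le\lambda\le1).
\]
The ratio $K(\zeta)/K(\lambda)$ is the characteristic function of $x_1^2+x_2^2-x_3^2-x_4^2$, for one-dimensional $x_i$ as in Eq.~\eqref{fourier} weighted by $e^{-\lambda\sum x_i^2}$. This variable is bounded and its variance is bounded below, so the ratio is at most $1-c\tau^2$ near zero. Van der Corput's lemma gives $|w_\zeta(n)|\le C|\tau|^{-1/2}$. Since $\sum_n|w_\zeta(n)|^2\le1$, the ratio is at most $C/|\tau|$. In particular the variable is not lattice, and the ratio is less than one for $\tau\ne0$. The claim follows by compactness.

Laplace inversion gives
\[
\hat B(\mathbf n)=\frac1{2\pi}\int_{\mathbb R}e^{\zeta R^2}\prod_{i=1}^dw_\zeta(n_i)\,\frac{d\tau}\zeta .
\]
From $|e^{-\zeta x^2}-1|\le|\zeta|$ we get $K(\zeta)-|Z(\zeta)|^4\le|\zeta|^4$. Hence
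\[
\sum_{\mathbf n\ne0}\prod_i|w_\zeta(n_i)|^4=K(\zeta)^d-|Z(\zeta)|^{4d}\le d|\zeta|^4K(\zeta)^{d-1}.
\]
Minkowski's inequality in $\ell^4$ and the claim now yield
\[
(P_4-p^4)^{1/4}\le d^{1/4}e^{\lambda R^2}\int K(\zeta)^{(d-1)/4}\,d\tau\le Cd^{-1/4}Q\,e^{Cd\lambda^4}.
\]
This is the upper bound. Decreasing $c_0$ if necessary, we have $e^{CL^2/d}\le p^{-1/2}$, which gives Eq.~\eqref{general} in case (a).

\emph{Proof of (b).} Chernoff's bound gives $P_4\le e^{3\lambda R^2}K(3\lambda/4)^d=Q^3Y(\lambda)^d$, where
\[
Y(\lambda)=\E\prod_{i=1}^4\psi_\lambda(x_i)^{3/4}=\E\prod_{j=1}^4\Bigl(\prod_{i\ne j}\psi_\lambda(x_i)\Bigr)^{1/4}.
\]
Any three of the $x_i$ are independent, so H\"older's inequality gives $Y\le1$. The inequality is strict because $\psi_\lambda$ is not constant. As $\lambda\to\infty$, we have $Z(\lambda)\sim(\pi/\lambda)^{1/2}$ and $K(\lambda)\sim\frac12(\pi/\lambda)^{3/2}$, so $Y\to4/(3\sqrt3)<1$. Thus $Y\le1-c$ in case (b). Since $Q\le pe^{C\sqrt d}$, the result follows.
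\end{proof}

\begin{theorem}\label{fixedk}
Let $k$ be fixed. If $\Delta(p)\to0$ whenever $Np$ has a positive finite limit, then $\alpha\Rightarrow G_k$. This holds in the periodic box whenever $N\to\infty$ and $d\to\infty$, at any relative rate.
\end{theorem}

\begin{proof}
Fix $u=F(p)$ and $u'=F(q)$. Then $Np\to t$ and $F'(p)/N\to f_k(t)$, so the first line of Eq.~\eqref{cov} tends to $C_k(u,u')$. The sum $\sum_mb_m(p)A_m(p)$ has variance at most $\Delta(p)/4\to0$. For $m\ge2$, uniformly in $m$,
\[
|\av{r_{pq}^m}|\le\frac{\sqrt{\Delta(p)\Delta(q)}}N\to0,\qquad
|\av{e_pe_qr_{pq}^{m-1}}|\le\frac{[\Delta(p)\Delta(q)]^{1/4}}{\sqrt{Np(1-p)}}\to0 .
\]
Since $\sum mb_m^2=O(1)$ by Eq.~\eqref{parseval}, Eq.~\eqref{SS} shows that the covariance of $\alpha$ tends to $C_k$.

We also have $\sum_{m>n}b_m^2=O(1/n)$. Equation~\eqref{tail} and Lemma~\ref{clt} then give convergence of the finite-dimensional distributions. Replace $\alpha$ by the step function formed from its values on a finite grid. By Eq.~\eqref{dom} and dominated convergence, the mean squared $L^2$ error tends to the corresponding error for $G_k$. That error is small for a fine grid because $C_k$ is continuous. This proves $\alpha\Rightarrow G_k$. The statement on the periodic box follows from Eq.~\eqref{general}.
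\end{proof}

\subsection{High neighborhood order}\label{highk}

When $k\to\infty$, the whole process is determined by the variables $T_m$ at the single volume $p_0$.

\begin{lemma}\label{reduce}
If $k\to\infty$, then in any homogeneous medium
\[
\lim_{n\to\infty}\limsup_{N\to\infty}\ \sigma^{-2}\,\E\Bigl\|\alpha-\sum_{m\le n}T_m\beta_m\Bigr\|_{L^2(0,1)}^2=0 .
\]
\end{lemma}

\begin{proof}
The density of $(NU_i-k)/\sqrt k$ is proportional to
\[
(1+z/\sqrt k)^{k-1}\bigl(1-z\sqrt k/(N-k)\bigr)^{N-k-1}.
\]
It converges to $\varphi$ locally uniformly in complex $z$, so its derivatives converge too. Fix $u=F(p)=\Phi(s)$. Then $z\to s$, and Eq.~\eqref{bm} gives $b_m(p)\to\beta_m(s)$. Both sequences have sum of squares $u(1-u)$, so $\sum_{m>n}b_m(p)^2\to\sum_{m>n}\beta_m(s)^2$. Moreover $F'(p)/N\to0$, and $1+\Delta(p)\sim\sigma^2$ by Eq.~\eqref{schatten}.

We next replace $p$ by $p_0$ in $T_m(p)$ for fixed $m$. By orthogonality and the Cauchy--Schwarz inequality,
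\[
\E(S_m(p)-S_m)^2\le(m+1)\|H_{m,p}-H_{m,p_0}\|^2=2(m+1)(1-\kappa_{pp_0}^m)\to0 .
\]
For $m\ge2$, Eq.~\eqref{AA} gives
\[
\E(A_m(p)-A_m)^2=(N-m)\av{r_{pp}^m+r_{p_0p_0}^m-2r_{pp_0}^m}.
\]
On $[-1,1]$ we have $|x^m-y^m|\le m|x-y|(|x|+|y|)$. The Hilbert--Schmidt norm of a product of two operators is at most the product of their $4$-norms. With Eq.~\eqref{schatten}, these facts bound the last display by $O(k^{-1/8}\sigma^2)$.

Equation~\eqref{tail} now yields
\[
\limsup_{N\to\infty}\sigma^{-2}\,\E\Bigl(\alpha(u)-\sum_{m\le n}T_m\beta_m(s)\Bigr)^2\le2\sum_{m>n}\beta_m(s)^2 .
\]
For fixed $n$, the quantity under the $\limsup$ is bounded uniformly in $u$ and $N$, by Eqs.~\eqref{dom} and \eqref{modes}. We may therefore integrate over $u$ and let $n\to\infty$.
\end{proof}

\begin{theorem}\label{criterion}
Let $k\to\infty$ and $k/N\to0$, in any sequence of homogeneous media. Then $\alpha\Rightarrow G_\infty$ if and only if $\Delta\to0$.
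\end{theorem}

\begin{proof}
Write $e=e_{p_0}$ and $r=r_{p_0p_0}$. We have $\av{e^2|r|}\le\av{e^2r^2}^{1/2}\le[\Delta/(k(1-p_0))]^{1/2}$. By Eq.~\eqref{SS},
\begin{equation}
\E S_1^2=2,\qquad \E S_m^2=1+O\bigl(p_0+\sqrt{\Delta/k}\,\bigr)\quad\text{for fixed }m\ge2 .
\label{Svar}
\end{equation}
If $\Delta\to0$, then each $A_m\to0$ in mean square. Lemma~\ref{clt} shows that $(T_1,T_2,T_3,\dots)$ converges to $(\sqrt2\xi_1,\xi_2,\xi_3,\dots)$. Lemma~\ref{reduce} then gives $\alpha\Rightarrow G_\infty$.

Conversely, suppose that $\alpha\Rightarrow G_\infty$. Pass to a subsequence on which $\sigma^{-2}\to\eta\in[0,1]$ and $\E S_2^2$ converges. We must show that $\eta=1$.

First we recover $T_2$ from $\alpha$. The functional $\ell_n(f)=-\sqrt2\int_{-n}^ns\,f(\Phi(s))\,ds$ is continuous on $L^2(0,1)$. Up to sign, the functions $\sqrt m\,\beta_m/\varphi$ are the orthonormal Hermite polynomials, and $\beta_2=-s\varphi/\sqrt2$. So the numbers $\gamma_m=\ell_n(\beta_m)-\one\{m=2\}$ satisfy
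\[
\sum_mm\gamma_m^2=2\int_{|s|>n}s^2\varphi(s)\,ds=:\varepsilon_n .
\]
Equation~\eqref{modes} and Lemma~\ref{reduce} give $\limsup_N\sigma^{-2}\E(\ell_n(\alpha)-T_2)^2\le4\varepsilon_n$. Likewise $\E(\ell_n(G_\infty)-\xi_2)^2\le2\varepsilon_n$. Since $\varepsilon_n\to0$, the variable $T_2/\sigma$ converges in distribution to $\sqrt\eta\,\xi$.

Next we show that $T_2^2/\sigma^2$ is uniformly integrable. This is true of $S_2^2$, because by Lemma~\ref{clt} the variable $S_2$ converges in distribution together with its second moment. The variable $A_2$ equals $O(N^{-1/2})\sum_{i<j}r(X_i,X_j)$. In the fourth moment of this sum, only multigraphs with four edges and no vertex of degree one contribute. Those on four vertices are a four-cycle or two double edges, and they give $O(N^4\av{r^2}^2)$. Those on fewer vertices contain a repeated edge, and they give $O(N^3\av{r^2})$ since $|r|\le1$. Thus $\E A_2^4\le C(\Delta^2+\Delta)\le C\sigma^4$.

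It follows that $\E T_2^2/\sigma^2\to\eta$. But $S_2$ and $A_2$ are orthogonal, so Eqs.~\eqref{AA} and \eqref{Svar} give $\E T_2^2/\sigma^2\to1$. Hence $\eta=1$.
\end{proof}

With Proposition~\ref{box}, the criterion becomes explicit.

\begin{corollary}\label{small}
In the periodic box, let $k\to\infty$ and $k/N\to0$.
\begin{enumerate}
\item[(a)] If $\ln k=o(\min\{d,\ln N\})$, then $\alpha\Rightarrow G_\infty$.
\item[(b)] If $d\ge\ln^2(N/k)$, then $\alpha\Rightarrow G_\infty$ if and only if $k^2\ln^2(N/k)=o(Nd)$.
\end{enumerate}
\end{corollary}

We can now identify the random link limit. Fix $N$ and let $d\to\infty$ in the periodic box. The vector of squared pair distances is a sum of $d$ independent, identically distributed vectors with pairwise independent entries. By the multivariate central limit theorem, the $v(X_i,X_j)$ converge to independent uniform variables. The process $\alpha$ is a continuous function of them. Choosing $d=d(N)$ large enough in Theorem~\ref{fixedk} and Corollary~\ref{small}(b) shows that, in the random link model, $\alpha\Rightarrow G_k$ for fixed $k$ and $\alpha\Rightarrow G_\infty$ for $k\to\infty$.

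\subsection{Both limits in a large box}

We now assume that the ball of measure $k/N$ in the periodic box has radius $R\le1/4$. Two such balls overlap as they would in $\mathbb R^d$, so this case represents the unbounded medium of \cite{GM}. Let $\omega_d$ be the volume of the unit ball. If the centers are at distance $2Rx$, the fraction of volume shared is
\[
g_d(x)=\frac{2\omega_{d-1}}{\omega_d}\int_x^1(1-y^2)^{(d-1)/2}\,dy,\qquad0\le x\le1 .
\]
Define
\begin{equation}
c_m(d)=d\,2^d\int_0^1x^{d-1}g_d(x)^m\,dx,\qquad k_*(d)=\frac1{c_2(d)} .
\end{equation}
The integral $c_2$ is the ring diagram in the fourth virial coefficient of hard spheres \cite{LB}.

The intersection of the two balls lies in a ball of radius $R\sqrt{1-x^2}$, so $g_d(x)\le(1-x^2)^{d/2}$. Uniformly on compact subsets of $(0,1)$,
\[
g_d(x)\sim\sqrt{\frac2{\pi d}}\ \frac{(1-x^2)^{(d+1)/2}}x .
\]
The function $\ln x+\frac m2\ln(1-x^2)$ has its maximum at $x^2=1/(m+1)$, with second derivative $-2(m+1)^2/m$. Laplace's method gives
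\begin{equation}
c_m(d)\sim\sqrt{\frac{\pi dm}{m+1}}\left(\frac{2m}{\pi d}\right)^{m/2}\left(\frac{4m^m}{(m+1)^{m+1}}\right)^{d/2}\qquad(d\to\infty).
\label{cm}
\end{equation}
For $m=2$ this is Eq.~\eqref{kstar}.

\begin{theorem}\label{phase}
In the periodic box, let $k\to\infty$, $k/N\to0$ and $R\le1/4$.
\begin{enumerate}
\item[(a)] If $d\to\infty$ and $k/k_*(d)\to\theta\in[0,\infty)$, then
\[
\alpha\Rightarrow G_\infty+\sqrt{\theta/2}\ \xi\,s\varphi(s),
\]
with $\xi$ independent of $G_\infty$.
\item[(b)] If $d\to\infty$ and $k/k_*(d)\to\infty$, then $\sqrt{k_*(d)/k}\ \alpha\Rightarrow\xi\,s\varphi(s)/\sqrt2$.
\item[(c)] If $d$ is fixed, then $\alpha/\sqrt k\Rightarrow\sum_{m\ge2}\sqrt{c_m(d)}\,\xi_m\beta_m(s)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The shared fraction $g=p_0+(1-p_0)r$ satisfies $\av{g^m}=p_0c_m$. Since $\av r=0$, we have $c_1=1$, and the Cauchy--Schwarz inequality gives $c_2\ge2^{-d}$. Expanding $g^m$ and using $\av{r^2}\le4p_0$ gives $\av{r^m}=p_0c_m+O(p_0^2)$ for $m\ge2$.

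In every case $8^dp_0\to0$. For $d\to\infty$ this is because $p_0\le\omega_d4^{-d}$, and $\omega_d$ decays faster than any exponential. Therefore
\[
\Delta\sim kc_2=k/k_*,\qquad\E A_m^2=kc_m+o(\Delta)\quad(m\ge2),\qquad p_0(k/\sigma^2)^3=O(8^dp_0)\to0 .
\]
Lemma~\ref{clt} thus applies to the $S_m$ and the $A_m/\sigma$ together. By Lemma~\ref{reduce}, it remains to find their limiting covariances.

In (b) and (c), $\sigma\to\infty$, so $S_m/\sigma\to0$ by Eq.~\eqref{modes}. The $A_m$ are orthogonal, which proves (c). If $d\to\infty$, Eq.~\eqref{cm} gives $c_m/c_2\to0$ for $m\ge3$, so only $A_2$ survives. This proves (b).

In (a), $A_m\to0$ for $m\ge3$ and $\E A_2^2\to\theta$. The variances of the $S_m$ are given by Eq.~\eqref{Svar}. The only covariance left is $\E S_1A_2$, which counts triangles. By Eq.~\eqref{SA}, it is $O(\sqrt k\,(\tau_d+p_0))$, where
\[
\tau_d=d\,2^d\int_0^{1/2}x^{d-1}g_d(x)\,dx\le d\,(3/4)^{d/2}.
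\]
The inequality holds because $x^{d-1}(1-x^2)^{d/2}$ increases on $[0,1/2]$ for $d\ge2$. Since $k=O(k_*)$, we have $kp_0^2\to0$ and
\[
k\tau_d^2=O\bigl(d^{5/2}(243/256)^{d/2}\bigr)\to0 .
\]
Hence $A_2$ is asymptotically independent of all the $S_m$, which proves (a).
\end{proof}

The function $s\varphi(s)$ is the derivative of $\Phi((1+\epsilon)s)$ at $\epsilon=0$. Above the threshold, the leading fluctuation of the distance histogram is therefore a random change of its width. The law of a single distance is asymptotically Gaussian in all three cases and shows no sign of the transition.

\section{Applications}

Table~\ref{summary} collects the results for the periodic box. They apply to a Poisson pattern in the box after conditioning on the observed number of points.

\begin{table}[ht]
\centering
\caption{Leading behavior of $\alpha$ in the periodic box, for $N\to\infty$ and $k=o(N)$. In all rows but the first, $k\to\infty$.}
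\label{summary}
\begin{tabular}{lll}
\hline
Medium & Order & Behavior of $\alpha$\\
\hline
$d\to\infty$ & $k$ fixed & $G_k$\\
$d\to\infty$ & $\ln k=o(\min\{d,\ln N\})$ & $G_\infty$\\
$d\ge\ln^2(N/k)$ & $k^2\ln^2(N/k)=o(Nd)$ & $G_\infty$, and only in this range\\
$d\to\infty$, $R\le1/4$ & $k/k_*\to\theta$ & $G_\infty+\sqrt\theta\,\xi\beta_2$\\
$d\to\infty$, $R\le1/4$ & $k/k_*\to\infty$ & $\sqrt{k/k_*}\ \xi\beta_2$\\
$d$ fixed & any & $\sqrt k\sum_{m\ge2}\sqrt{c_m}\,\xi_m\beta_m$\\
\hline
\end{tabular}
\end{table}

Thompson's test \cite{Thompson,GM} rests on the fact that $2NU_i$ is approximately chi-square with $2k$ degrees of freedom. If the $N$ distances of a pattern were independent, their pooled statistic
\[
W=\frac1{\sqrt{Nk}}\sum_{i=1}^N(NU_i-k)
\]
would be asymptotically standard normal. This calibration fails even in infinite dimension.

\begin{corollary}
Under the hypothesis of Theorem~\ref{fixedk}, $W$ is asymptotically normal with mean zero and variance
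\[
2-4^{-k}\binom{2k}k .
\]
If $k\to\infty$ and $\Delta\to0$, the same holds with variance $2$.
\end{corollary}

\begin{proof}
We have $W=-\int\alpha(F(p))\,dz$. By Eq.~\eqref{dom} and Minkowski's inequality, large $|z|$ contributes uniformly little in mean square. On compact subsets of $(0,1)$, the derivative $dz/du$ converges uniformly. Hence $W$ converges to a centered Gaussian variable, with variance $k^{-1}\iint C_k\,dt\,dt'$ for fixed $k$ and $\iint C_\infty\,ds\,ds'=2$ for $k\to\infty$. If $\Lambda,\Lambda'$ are independent with density $f_k$, then
\[
\iint C_k\,dt\,dt'=\mathrm{Var}\,\Lambda+\E(\Lambda\wedge\Lambda')=2k-\tfrac12\E|\Lambda-\Lambda'| .
\]
The mean difference of the gamma law is $\E|\Lambda-\Lambda'|=2k\,4^{-k}\binom{2k}k$.
\end{proof}

A two-sided test of nominal level $5\%$ that ignores the dependence thus has asymptotic level about $11\%$ for $k=1$ and about $17\%$ for large $k$. Dividing $W$ by the standard deviation in the corollary restores the level.

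The theorems also give the null law of the Cram\'er--von Mises statistic $\int_0^1\alpha^2\,du$. For $k\to\infty$ and $\Delta\to0$, its limit is $\int_0^1G_\infty^2\,du$ in every homogeneous medium, so one set of critical values serves for all of them. In case (b) of Theorem~\ref{phase}, we have instead
\[
\frac{k_*}k\int_0^1\alpha^2\,du\ \longrightarrow\ \frac{\xi^2}2\int s^2\varphi(s)^3\,ds=\frac{\xi^2}{12\sqrt3\,\pi}
\]
in distribution. A test calibrated on the random link model then rejects a truly random pattern with probability tending to one.

\section{Conclusion}

We have passed from the law of one neighbor distance to the fluctuations of the empirical distribution of all of them. At high neighborhood order, a homogeneous medium has the random link limit exactly when $N$ times the mean squared correlation of two neighborhoods tends to zero. In a large Euclidean box, this holds up to the order $k_*(d)\sim\sqrt{3\pi d/32}\,(27/16)^{d/2}$. At that order one additional Gaussian mode appears, and beyond it this mode dominates. Convergence in the supremum norm, which a Kolmogorov--Smirnov test would require, and orders $k$ proportional to $N$ are left open.

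\end{document}
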